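\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\de}{\mathord{\downarrow}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand\oh{{\mathbf 0}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}
\newcommand\bu{{\mathbf u}}
\newcommand\bx{{\mathbf x}}
\newcommand\cD{{\mathcal D}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}

\begin{document}

\title{On the nonexistence of a strong minimal pair, by finite injury}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Barmpalias, Cai, Lempp and Slaman that the computably
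enumerable Turing degrees contain a strong minimal pair is false. It was
refuted by Cai, Liu, Liu, Peng and Yang with an argument that goes beyond the
$\oh'''$-priority method. We refute it by finite injury, and obtain slightly
more: every nonzero c.e.\ degree~$\ba$ bounds a nonzero c.e.\ degree~$\bu$
such that $\bb\cup\bu\ngeq\ba$ for all c.e.\ degrees~$\bb$ with
$\ba\cap\bb=\oh$.
\end{abstract}

\maketitle

\section{Introduction}

For the partial order of the computably enumerable (c.e.)\ Turing degrees,
the existential theory is decidable by Sacks~\cite{Sa63}, and the
three-quantifier theory is undecidable by Lempp, Nies and
Slaman~\cite{LNS98}. The two-quantifier theory asks when every embedding of a
finite poset~$\cP$ extends to at least one of finitely many given larger
posets. Slaman and Soare~\cite{SS01} solved this problem for a single larger
poset. Among the smallest instances with two larger posets is the following.

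\begin{qu}\label{qu:ext}
Let $\cP=\{0,a,b,1\}$ with $a,b$ incomparable. Form~$\cQ_0$ by adding~$x$
with $0<x<a,b$. Form~$\cQ_1$ by adding $x,z$ with $0<x<a,z$ and $b<z<1$,
where $x\nleq b$ and $a\nleq z$. Does every embedding of~$\cP$ into the c.e.\
degrees which preserves~$0$ and~$1$ extend to~$\cQ_0$ or to~$\cQ_1$?
\end{qu}

We write $\ba\cap\bb=\oh$ when no nonzero c.e.\ degree lies below both~$\ba$
and~$\bb$. Nonzero c.e.\ degrees $\ba,\bb$ form a \emph{strong minimal pair}
if $\ba\cap\bb=\oh$ and every nonzero c.e.\ $\bx\le\ba$ satisfies
$\bb\cup\bx\ge\ba$. Such a pair would give a negative answer to
Question~\ref{qu:ext}.

The Main Theorem of Barmpalias, Cai, Lempp and Slaman~\cite{BCLS15} asserts
that a strong minimal pair exists. (They also report a gap in an earlier
proof in Lerman~\cite{Le10}.) \emph{That assertion is false, so no proof of
it, simpler or otherwise, can be given.} Cai, Liu, Liu, Peng and Yang found
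that the construction in~\cite{BCLS15} cannot handle three sets of
requirements together, and they proved the opposite result.

\begin{thm}[Cai, Liu, Liu, Peng, Yang~\cite{CLLPY22}]\label{th:cllpy}
If $\ba\nleq\bb$ are c.e.\ degrees, then there is a nonzero c.e.\ degree
$\bx\le\ba$ with $\bb\cup\bx\ngeq\ba$.
\end{thm}

Their proof, the only earlier one that we know of, builds three families of
sets on an $(\omega+1)$-branching tree, with some priorities assigned
dynamically. They give evidence that a $\oh^{(4)}$-priority argument is
needed. It is this proof that we simplify. We build one set, by finite injury
and ordinary permitting, and we use no result from~\cite{BCLS15}
or~\cite{CLLPY22}. Moreover, the set does not depend on~$\bb$.

\begin{main}
Every nonzero c.e.\ degree~$\ba$ bounds a nonzero c.e.\ degree~$\bu$ such
that $\bb\cup\bu\ngeq\ba$ for every c.e.\ degree~$\bb$ with
$\ba\cap\bb=\oh$. In particular, there is no strong minimal pair.
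\end{main}

Theorem~\ref{th:cllpy} follows at once. If some nonzero c.e.\ degree~$\bx$
lies below both~$\ba$ and~$\bb$, then $\bb\cup\bx=\bb\ngeq\ba$. If there is
none, take $\bx=\bu$. The same two cases answer Question~\ref{qu:ext}
positively, with $z$ sent to $\bb\cup\bu$ in the second case. Of course, the
two-sided strong minimal pairs asked for in~\cite{BCLS15} do not exist
either.

\section{Requirements and Priority Ordering}

\subsection{List of requirements}\label{subse:listreq}

Fix a noncomputable c.e.\ set~$A$ and a computable enumeration
$a_0,a_1,\dots$ of~$A$ without repetitions, and let $A_s=\{a_r: r<s\}$. We
build a c.e.\ set~$U$, and $U_s$ denotes the part of~$U$ enumerated before
stage~$s$. A stage~$s$ is \emph{true} if $U_s\res s=U\res s$.

Let $W_k$ and $\varphi_k$ be the usual lists of the c.e.\ sets and the
partial computable functions. Let $(\Phi_e,B_e)$ be an effective list of all
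pairs consisting of a Turing functional and a c.e.\ set. The \emph{use} of a
computation $\Phi_e(B_e\oplus U;n)$ is the least $t>n$ such that it consults
only $B_e\res t$ and $U\res t$. We write $\Phi_e(B_e\oplus U;n)[s]\de$ if the
computation with oracle $B_{e,s}\oplus U_s$ halts within~$s$ steps and has
use at most~$s$. We write $\varphi_j(t)[s]\de$ if $\varphi_j(t)$ halts
within~$s$ steps and both~$t$ and~$\varphi_j(t)$ are less than~$s$.

A number~$n$ is \emph{$(e,j)$-certified at stage~$s$ with use~$t$} if
\[
\Phi_e(B_e\oplus U;n)[s]\de=A_s(n)\ \text{ with use } t,
\qquad\text{and}\qquad \varphi_j(t)[s]\de .
\]
This remains so at later stages for as long as $B_e\res t$, $U\res t$ and
$A(n)$ do not change. If $\Phi_e(B_e\oplus U)=A$ and $\varphi_j$ is total,
then each~$n$ is $(e,j)$-certified at all sufficiently large stages, with a
fixed use.

At a stage~$s$, the construction may declare one pair $(s,v)$ to be an
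\emph{$(e,j)$-mark}, for one choice of $e,j$. We ensure two global
conditions.
\begin{itemize}
\item[(G1)] If $x$ enters~$U$ at stage~$s$, then $a_s<x$.
\item[(G2)] If $(s,v)$ is an $(e,j)$-mark, then $a_s<v$. Furthermore,
whenever a number less than~$s$ enters~$U$ at a stage $r\ge s$, the
number~$a_r$ was $(e,j)$-certified at stage~$s$ with use at most~$v$.
\end{itemize}
We also meet the following requirements, for all $e,j,k$.
\begin{itemize}
\item[$\cD_k$:] $W_k$ is not the complement of~$U$.
\item[$\cR_{e,j}$:] If there are infinitely many stages~$s$ at which $a_s$
is $(e,j)$-certified, then one of them is true.
\item[$\cS_{e,j,k}$:] If $\Phi_e(B_e\oplus U)=A$ and $\varphi_j,\varphi_k$
are total, then there is an $(e,j)$-mark $(s,v)$ with $\varphi_k(v)[s]\de$.
\end{itemize}

\subsection{Relation to earlier work}\label{subse:history}

The $\cD$-strategy is the classical permitting strategy, and the
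$\cR$-strategy acts like the usual one for lowness; see Soare~\cite{So87} for
both. The hypothesis $\ba\cap\bb=\oh$ is used through
Lemma~\ref{lem:bound}, a form of the familiar method of building a common
lower bound by simultaneous permitting. Compare the work of Ambos-Spies,
Jockusch, Shore and Soare~\cite{AJSS84} on prompt simplicity.

Two ideas come from~\cite{CLLPY22}: that three attempts at the
degree~$\bx$ should be made, and that a permission meant for one attempt may
be spent on another. Our attempts are~$U$ and the two sets supplied by the
two applications of Lemma~\ref{lem:bound}. The difference is that these two
sets are computable from both~$A$ and~$B_e$, so they need no requirements of
the form $A\nleq_T B_e\oplus X$ of their own. Nonuniform arguments against a
minimal pair go back to Lachlan's Nondiamond Theorem~\cite{La66}.

\subsection{Priority ordering}

Arrange all the requirements effectively in order type~$\omega$, with earlier
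ones having higher priority. Any such ordering will do, and there is no tree.

\section{Overview of the Strategies and Their Conflicts}

This section is motivation only. Suppose that $\Phi(B\oplus U)=A$, where $A$
and~$B$ form a minimal pair. We would like to reach a contradiction by
computing~$U$ from~$B$.

\subsection{Refusing a permission}

A follower~$x$ can enter~$U$ only when some $n<x$ enters~$A$. So $B$ might
hope to rule this out by finding computations $\Phi(B\oplus U;n)$, for all
$n<x$, whose $B$-parts are correct. The trouble is that $n$ may enter~$A$
anyway, and our own enumeration of~$x$ then lets~$\Phi$ correct itself.

If we refuse the permission and hold~$U$ fixed, then $B$ has to change below
the use~$t$. Now both $A\res t$ and $B\res t$ have changed. For a minimal
pair, the stages at which this can be forced are bounded by a computable
function of~$t$. The requirement~$\cR_{e,j}$ guesses that $\varphi_j$ is such
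a bound, and refuses one permission that arrives after the bound has passed.
If the guess is right, no refusal can succeed, so almost no number enters~$A$
while it is certified. If the guess is wrong, little harm is done.

\subsection{Producing true stages}

The requirement $\cS_{e,j,k}$ waits until all numbers that could permit a
follower of higher priority are certified, with uses at most~$v$. When $A$
changes below~$v$, it cancels the followers of lower priority and declares a
mark. For the right~$j$, either the current stage is true or $B$ changes
below~$v$ later. If the first happens infinitely often without the second,
then $B$ computes~$U$. Otherwise almost every mark comes with changes in
both~$A$ and~$B$, so the stages of the marks also have a computable
bound~$\varphi_k$. But $\cS_{e,j,k}$ declares a mark beyond that bound.

No strategy needs to know whether $\Phi$, $\varphi_j$ or~$\varphi_k$ is
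total, because a strategy that is waiting restrains nothing. This is why the
injury is finite. Note also that the set computed by~$\Phi$ has to be the one
that gives the permissions. The argument therefore does not conflict with the
existence of Slaman triples~\cite{SS93}, where $\bb\cup\bx$ need only bound a
third degree $\bc\nleq\bb$.

\section{Construction}

\subsection{Stages and initialization}

At stage~$0$, initialize all requirements. At a stage $s>0$, the requirement
of highest priority that requires attention \emph{acts} as described below,
and all requirements of lower priority are initialized. Initializing~$\cD_k$
cancels its followers. Requiring attention is decidable, and a
$\cD$-requirement that has never acted always requires attention. So the
construction is effective, and exactly one requirement acts at each stage
$s>0$.

\subsection{\texorpdfstring{$\cD$}{D}-requirements}

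$\cD_k$ requires attention at stage~$s$ if it has never enumerated a number
into~$U$ and one of the following holds:
\begin{itemize}
\item[(a)] it has a follower $x\in W_{k,s}$ with $a_s<x$;
\item[(b)] all of its followers (possibly none) are in~$W_{k,s}$.
\end{itemize}
If (a) holds, it acts by enumerating the least such~$x$ into~$U$. Otherwise
it acts by appointing~$s$ as an additional follower.

\subsection{\texorpdfstring{$\cR$}{R}-requirements}

$\cR_{e,j}$ requires attention at stage~$s$ if it has not acted since it was
last initialized and $a_s$ is $(e,j)$-certified at stage~$s$. Its action has
no effect other than initializing the requirements of lower priority.

\subsection{\texorpdfstring{$\cS$}{S}-requirements}

Let $z<s$ be the last stage at which $\cS_{e,j,k}$ was initialized. It
requires attention at stage~$s$ if it has not acted since then and there
is~$v$ such that
\begin{itemize}
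\item[(i)] $a_s<v$ and $\varphi_k(v)[s]\de$, and
\item[(ii)] every $n<z$ is $(e,j)$-certified at stage~$s$ with use at
most~$v$.
\end{itemize}
It acts by declaring $(s,v)$ to be an $(e,j)$-mark, for the least such~$v$.

\section{Verification}

We first isolate the property of minimal pairs that we need. We then check
the requirements and deduce the Main Theorem from them.

\subsection{A technical lemma}

\begin{lem}[Bound on double changes]\label{lem:bound}
Let $B$ be a c.e.\ set with $\deg(A)\cap\deg(B)=\oh$. Let $S$ be a computable
set of stages and $t\colon S\to\omega$ a computable function such that, for
all $s\in S$,
\[
A_s\res t(s)\ne A\res t(s)\qquad\text{and}\qquad
B_s\res t(s)\ne B\res t(s).
\]
Then there is a total computable function~$g$ with $s<g(t(s))$ for all
$s\in S$.
\end{lem}

\begin{proof}
Consider the c.e.\ set
\[
X=\{\langle x,y\rangle : \exists s\in S\ (t(s)=x \text{ and } y\le s)\}.
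\]
Given~$x$, the oracle~$A$ can find~$r$ with $A_r\res x=A\res x$. Every
$s\in S$ with $t(s)=x$ is less than~$r$, so a finite search decides whether
$\langle x,y\rangle\in X$. Thus $X\le_T A$, and in the same way $X\le_T B$.
Hence $X$ is computable. Let $g(x)$ be the least~$y$ with
$\langle x,y\rangle\notin X$, which exists because
$\langle x,r\rangle\notin X$.
\end{proof}

\subsection{Finite injury lemmas}

\begin{lem}[Global conditions]\label{lem:global}
Conditions \textup{(G1)} and \textup{(G2)} hold, and $U\le_T A$.
\end{lem}

\begin{proof}
Condition (G1) holds by clause~(a). It implies that $U(x)=U_s(x)$ whenever
$A_s\res x=A\res x$, so $U\le_T A$.

For (G2), let $\cS_{e,j,k}$ declare the mark $(s,v)$, and let $z<s$ be the
last stage before~$s$ at which it was initialized. Then $a_s<v$ by~(i).
Suppose that $x<s$ enters~$U$ at a stage $r\ge s$. The follower~$x$ was
appointed at stage~$x$ and was not canceled at stage~$s$, so it belongs to a
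requirement of higher priority. Its appointment therefore initialized
$\cS_{e,j,k}$, which gives $x\le z$. So $a_r<x\le z$, and (ii) applies
to~$a_r$.
\end{proof}

\begin{lem}[Finite action]\label{lem:finite}
Each requirement acts, and is initialized, only finitely often.
\end{lem}

\begin{proof}
By induction on priority, the given requirement is initialized for the last
time at some stage~$z$. After stage~$z$, it acts whenever it requires
attention. An $\cR$- or $\cS$-requirement acts at most once after~$z$.

Suppose that $\cD_k$ acts infinitely often. Then it never enumerates a
number, so it appoints infinitely many followers after stage~$z$. None of
them is canceled, and by~(b) all of them are in~$W_k$. Given~$n$, search for
a stage $s>z$ at which $\cD_k$ has a follower $x>n$ in~$W_{k,s}$. If $n=a_r$
for some $r\ge s$, then (a) holds at stage~$r$ and $\cD_k$ enumerates a
number. Hence $A(n)=A_s(n)$. This makes~$A$ computable, a contradiction.
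\end{proof}

\begin{lem}[Satisfaction of the requirements]\label{lem:req}
All requirements are met. In particular, $U$ is noncomputable.
\end{lem}

\begin{proof}
Let $z$ be the last stage at which the given requirement is initialized.
Again, after stage~$z$ it acts whenever it requires attention.

If $\cD_k$ ever enumerates a number, then $W_k\cap U\ne\emptyset$. If it does
not, then by Lemma~\ref{lem:finite} it has a final finite set of followers,
and (b) fails at all large stages. One of these followers is therefore
outside~$W_k$, and it is also outside~$U$, since only~$\cD_k$ could enumerate
it. In both cases $\cD_k$ is met.

Suppose that $a_s$ is $(e,j)$-certified at some stage $s>z$. Then $\cR_{e,j}$
acts at the least such~$s$. No number enters~$U$ at this stage, and all
followers of lower priority are canceled. Followers appointed later are
greater than~$s$, and no requirement of higher priority acts again. So $s$ is
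true, and $\cR_{e,j}$ is met.

Finally, suppose that $\cS_{e,j,k}$ is not met. Then its hypothesis holds and
it never acts, so it never requires attention after stage~$z$. By the
hypothesis, there are $s_1>z$ and~$v_1$ such that (ii) holds for all
$s\ge s_1$ and $v\ge v_1$. Given~$n$, let $v=\max(n+1,v_1)$ and search for
$s\ge s_1$ with $\varphi_k(v)[s]\de$. If $n=a_r$ for some $r\ge s$, then (i)
and~(ii) hold at stage~$r$, and $\cS_{e,j,k}$ requires attention. Hence
$A(n)=A_s(n)$. This makes~$A$ computable, a contradiction.
\end{proof}

\subsection{Final verification}

We now know that $U$ is a noncomputable c.e.\ set with $U\le_T A$. Suppose,
toward a contradiction, that $B$ is a c.e.\ set such that
\[
\deg(A)\cap\deg(B)=\oh\qquad\text{and}\qquad A\le_T B\oplus U.
\]
Fix~$e$ with $B_e=B$ and $\Phi_e(B\oplus U)=A$, and write $B_s$
for~$B_{e,s}$.

\begin{lem}[Certified numbers stay out of~$A$]\label{lem:cert}
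There is~$j$ such that $\varphi_j$ is total and there are only finitely many
stages~$s$ at which $a_s$ is $(e,j)$-certified.
\end{lem}

\begin{proof}
Let $C$ be the computable set of stages~$s$ with
$\Phi_e(B\oplus U;a_s)[s]\de=0$, and let $t(s)$ be the use of this
computation. Thus $a_s<t(s)\le s$. Since $\Phi_e(B\oplus U;a_s)=A(a_s)=1$,
for each $s\in C$ there is a least $r>s$ such that
\[
B_r\res t(s)\ne B_s\res t(s)\qquad\text{or}\qquad
U_r\res t(s)\ne U_s\res t(s).
\]
Let $S$ consist of those $s\in C$ for which the first alternative holds at
this~$r$. The search for~$r$ always halts, so $S$ is computable. No stage in
$C\setminus S$ is true.

For $s\in S$ we have $B_s\res t(s)\ne B\res t(s)$, and
$A_s\res t(s)\ne A\res t(s)$ because $a_s<t(s)$. By Lemma~\ref{lem:bound},
there is a total~$\varphi_j$ with $s<\varphi_j(t(s))$ for all $s\in S$.

Suppose that $a_s$ is $(e,j)$-certified at stage~$s$. Then $s\in C$, since
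$A_s(a_s)=0$. Also $\varphi_j(t(s))<s$, so $s\notin S$. Hence $s$ is not
true. By~$\cR_{e,j}$, there are only finitely many such~$s$.
\end{proof}

Fix such a~$j$. From now on, ``certified'' and ``mark'' refer to $(e,j)$.

\begin{lem}[Marks are followed by $B$-changes]\label{lem:marks}
All but finitely many marks $(s,v)$ satisfy $B_s\res v\ne B\res v$.
\end{lem}

\begin{proof}
Choose~$s_0$ such that $a_r$ is not certified at stage~$r$ for any
$r\ge s_0$. Let $(s,v)$ be a mark with $s\ge s_0$ and $B_s\res v=B\res v$. We
claim that $s$ is true.

If not, let $r\ge s$ be the first stage at which a number less than~$s$
enters~$U$. By~(G2), $a_r$ was certified at stage~$s$ with some use $t\le v$,
and $t\le s$ as always. We have $B_r\res t=B_s\res t$ by the choice of the
mark, $U_r\res t=U_s\res t$ by the minimality of~$r$, and
$A_r(a_r)=A_s(a_r)=0$. So $a_r$ is still certified at stage~$r$, contrary to
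the choice of~$s_0$. This proves the claim.

Now suppose that infinitely many marks satisfy $B_s\res v=B\res v$. Their
stages are unbounded, as each stage has at most one mark. Given~$x$, the
oracle~$B$ can find such a mark with $s>\max(x,s_0)$, and then $U(x)=U_s(x)$
by the claim. So the noncomputable c.e.\ set~$U$ is computable from both~$A$
and~$B$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The stages at which a mark is declared form a computable set. Remove from it
the finitely many exceptions in Lemma~\ref{lem:marks} to obtain a computable
set~$S$. For $s\in S$, let $t(s)=v$, where $(s,v)$ is the mark declared
at~$s$. Then $B_s\res t(s)\ne B\res t(s)$, and $A_s\res t(s)\ne A\res t(s)$
because $a_s<v$ by~(G2).

Apply Lemma~\ref{lem:bound}, and increase finitely many values of the
resulting function to cover the exceptions. This gives a total~$\varphi_k$
with $s<\varphi_k(v)$ for \emph{every} mark $(s,v)$. But by~$\cS_{e,j,k}$,
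some mark $(s,v)$ has $\varphi_k(v)[s]\de$, and hence $\varphi_k(v)<s$.

This contradiction shows that no such~$B$ exists. So, given a nonzero c.e.\
degree~$\ba$, we may take any c.e.\ set $A\in\ba$ and let $\bu=\deg(U)$.
\end{proof}

\begin{thebibliography}{CLLPY22}

\bibitem[AJSS84]{AJSS84}
K.~Ambos-Spies, C.~G. Jockusch, Jr., R.~A. Shore and R.~I. Soare,
\emph{An algebraic decomposition of the recursively enumerable degrees and
the coincidence of several degree classes with the promptly simple degrees},
Trans. Amer. Math. Soc. \textbf{281} (1984), 109--128.

\bibitem[BCLS15]{BCLS15}
G.~Barmpalias, M.~Cai, S.~Lempp and T.~A. Slaman,
\emph{On the existence of a strong minimal pair},
J. Math. Log. \textbf{15} (2015), 1550003; arXiv:1610.03591.

\bibitem[CLLPY22]{CLLPY22}
M.~Cai, Yiqun Liu, Yong Liu, C.~Peng and Y.~Yang,
\emph{On the nonexistence of a strong minimal pair},
arXiv:2211.11157 (2022).

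\bibitem[La66]{La66}
A.~H. Lachlan,
\emph{Lower bounds for pairs of recursively enumerable degrees},
Proc. London Math. Soc. (3) \textbf{16} (1966), 537--569.

\bibitem[LNS98]{LNS98}
S.~Lempp, A.~Nies and T.~A. Slaman,
\emph{The $\Pi_3$-theory of the computably enumerable Turing degrees is
undecidable},
Trans. Amer. Math. Soc. \textbf{350} (1998), 2719--2736.

\bibitem[Le10]{Le10}
M.~Lerman,
\emph{A framework for priority arguments},
Lecture Notes in Logic 34, Cambridge University Press, 2010.

\bibitem[Sa63]{Sa63}
G.~E. Sacks,
\emph{Degrees of unsolvability},
Annals of Mathematics Studies 55, Princeton University Press, 1963.

\bibitem[SS93]{SS93}
R.~A. Shore and T.~A. Slaman,
\emph{Working below a high recursively enumerable degree},
J. Symbolic Logic \textbf{58} (1993), 824--859.

\bibitem[SS01]{SS01}
T.~A. Slaman and R.~I. Soare,
\emph{Extension of embeddings in the computably enumerable degrees},
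Ann. of Math. (2) \textbf{154} (2001), 1--43.

\bibitem[So87]{So87}
R.~I. Soare,
\emph{Recursively enumerable sets and degrees},
Springer-Verlag, Berlin, 1987.

\end{thebibliography}

\end{document}
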